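\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.2}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Not}[Lemma]{Notation}
\newtheorem{Ex}[Lemma]{Example}
\newenvironment{Proof}[1][Proof]{\noindent{\sc #1.}\ }{~\rule{1ex}{1ex}\vspace{0.4truecm}}
\newcommand{\N}{\mathbb N}
\newcommand{\No}{{\mathbb N}_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathbf n}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\infsupp}{inf\mbox{-}supp}

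\title{Big projective modules over arbitrary semilocal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a semilocal ring with $R/J(R)\cong M_{n_1}(D_1)\times\dots\times M_{n_k}(D_k)$. The monoid $V^*(R)$ of countably generated projective right $R$-modules embeds in $(\No\cup\{\infty\})^k$, and the class of $R$ goes to $\n=(n_1,\dots,n_k)$. We prove that a submonoid $M$ containing $\n$ arises in this way if and only if it is closed under suprema of increasing sequences and $x+\n\in M$ implies $x\in M$. The division rings $D_i$ can be prescribed arbitrarily. This solves a problem of Herbera and P\v r\'\i hoda, who settled the noetherian case, and it shows that $V^*(R)$ need not be finitely generated. We also determine which pairs of monoids occur for the right and the left projective modules over a single semilocal ring.
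\end{abstract}

Every projective module is a direct sum of countably generated ones \cite{K}. The projective right modules over a ring $R$ are therefore governed by the monoid $V^*(R)$ of isomorphism classes of countably generated projective right modules. Suppose that $R$ is semilocal, say
\[R/J(R)\cong M_{n_1}(D_1)\times\dots\times M_{n_k}(D_k)\]
with $D_1,\dots,D_k$ division rings. By a theorem of P\v r\'\i hoda \cite{P}, counting the simple summands of $P/PJ(R)$ embeds $V^*(R)$ in $(\No^*)^k$, where $\No^*=\No\cup\{\infty\}$. The image contains $\n=(n_1,\dots,n_k)$. Which submonoids of $(\No^*)^k$ are obtained?

The corresponding question for finitely generated projective modules was answered by Facchini and Herbera \cite{FH}. For noetherian semilocal rings, Herbera and P\v r\'\i hoda \cite{HP1} proved that one obtains exactly the sets of solutions of finite homogeneous systems of linear equations and congruences. Other monoids appear without the noetherian hypothesis. The ring of Gerasimov and Sakhaev \cite{GS} has $\n=(1,1)$ and monoid $\{(x,y)\mid x\ge y\}$, see \cite{DPP}. Using pullbacks of this ring, Herbera and P\v r\'\i hoda \cite[Theorem~1.6]{HP2} realized the monoids defined by finitely many congruences and linear inequalities, the latter holding with equality at $\n$. To our knowledge this is the strongest earlier realization theorem. All these monoids are finitely generated. In \cite{HP2} the general problem is left open, together with the question whether $V^*(R)$ is always finitely generated. The problem is raised again in \cite{AABPV} and in \cite[\S4]{HPW}.

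In this paper we give the complete answer. A submonoid $M\subseteq(\No^*)^k$ containing $\n$ comes from a semilocal ring if and only if
\begin{itemize}
\item[(a)] $M$ contains the supremum of each of its increasing sequences, and
\item[(b)] $x\in(\No^*)^k$ and $x+\n\in M$ imply $x\in M$.
\end{itemize}
Moreover, $D_1,\dots,D_k$ can be any division rings, even of different characteristics. The precise statement is Theorem~\ref{main}. The new part is the sufficiency: (b) only says that free summands split off, and for (a) compare \cite[Theorems~A and~D]{AABPV}. It follows that $V^*(R)$ need not be finitely generated, and that continuum many monoids occur already for $\n=(1,1,1)$. For $\n=(1,1)$ there is a ring having projective modules with dimension vectors $(2,0)$ and $(3,0)$ but none with dimension vector $(1,0)$.

The proof has a ring theoretic part and a combinatorial part. We attach to $R$ a submonoid $\Gamma(R)$ of $\Z^k\times\Z^k$, which records the ranks modulo $J(R)$ of pairs of matrices $a,c$ with $ca=0$. It determines the projective modules on both sides. We show in Theorem~\ref{realization} that $\Gamma(R)$ is subject to no restrictions except three obvious ones. What remains is to choose $\Gamma(R)$ suitably. This also tells us which monoids of right and of left projective modules can occur together (Theorem~\ref{twosided}). For finitely generated monoids the answer is an explicit subtraction rule; in general our criterion is the existence of a suitable $\Gamma$, and the subtraction rule is not sufficient.

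Our rings are obtained by imposing relations $ca=0$ and then inverting every map that becomes invertible over the intended semisimple quotient. For the single relation $yx=0$ this idea is due to Gerasimov and Sakhaev, and it goes back to Cohn's universal localization \cite{C}. Describing a universal localization by a calculus of fractions on finitely presented modules is an idea of Schofield \cite{S}; we use a version of it for which we include proofs. The difficulty is to show that no unwanted projective modules appear. We do this by means of a rank inequality, suggested by Bergman's description of submodules of free modules over coproducts \cite{B}, which turns out to survive localization.

In \S\ref{monoids} we fix the notation. In \S\ref{general} we introduce $\Gamma(R)$ and state the main theorems. Sections \ref{fractions} and \ref{construction} contain the construction of the rings, and \S\ref{systems} contains the combinatorial part and completes the proofs. Consequences and examples are collected in \S\ref{final}.

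\bigskip

Rings have $1$, except for the path algebra in \S\ref{construction}. We put $\N=\{1,2,\dots\}$ and $\No=\N\cup\{0\}$. Vectors are ordered componentwise, and increasing sequences need not increase strictly. For $x\in(\No^*)^k$ we write $\infsupp x=\{i\mid x_i=\infty\}$, and for $t\in\No$ we let $x[t]$ be the vector obtained from $x$ by replacing each $\infty$ by $t$. If $y\le x$, then $x-y$ is computed with the convention $\infty-m=\infty$ for all $m\in\No^*$.

\section{Monoids of projective modules}\label{monoids}

Fix $\n=(n_1,\dots,n_k)\in\N^k$. A \emph{semisimple ring of type $\n$} is a ring
\[S=M_{n_1}(D_1)\times\dots\times M_{n_k}(D_k),\]
where the $D_i$ are division rings. For a countably generated right or left $S$-module $U$, let $\dim U\in(\No^*)^k$ list the multiplicities of the $k$ simple modules in $U$. Thus $\dim S=\n$. For a homomorphism $f$ of finitely generated $S$-modules, $\rk f$ and $\nul f$ denote the dimension vectors of its image and of its kernel. If $\rk f\le\rk g$, then $f=rgs$ for suitable homomorphisms $r$ and $s$.

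A \emph{semilocal ring over $S$} is a ring $R$ together with a surjective homomorphism $\varphi\colon R\to S$ with kernel $J(R)$. Matrices over $R$ act on columns, and we identify them with homomorphisms of finitely generated free right modules, which may be zero. We put $\rk a=\rk\varphi(a)$ and $\nul a=\nul\varphi(a)$. A square matrix $a$ is invertible as soon as $\varphi(a)$ is. The \emph{dimension vector} of a countably generated projective right module $P$ is $\dim_\varphi P=\dim(P\otimes_RS)$, and similarly on the left.

\begin{Th}\label{prihoda} \emph{\cite[Theorem~2.3]{P}} Projective modules over any ring $R$ that are isomorphic modulo $J(R)$ are isomorphic.
\end{Th}

Hence $\dim_\varphi$ embeds the monoids $V^*(R_R)$ and $V^*({}_RR)$ of countably generated projective right and left modules in $(\No^*)^k$. To construct projective modules we use the following criterion, which goes back to Whitehead \cite{W}.

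\begin{Lemma}\label{limit} Let $R$ be a semilocal ring over $S$, and let $f_m\colon G_m\to G_{m+1}$, $m\in\N$, be homomorphisms of finitely generated free right modules. Assume that $f_m=g_mf_{m+1}f_m$ for suitable homomorphisms $g_m$. Then $P=\varinjlim G_m$ is projective and $\dim_\varphi P=\sup_m\rk f_m$.
\end{Lemma}

\begin{Proof} By induction, $f_m=g_m\cdots g_{m+i-1}f_{m+i}\cdots f_m$ for all $i\ge1$. So for any module $X$ the tower $\Hom_R(G_m,X)$ satisfies the Mittag-Leffler condition, and $\Ext^1_R(P,X)=\varprojlim^1\Hom_R(G_m,X)=0$. The same identity shows that $G_m\otimes_RS\to P\otimes_RS$ has the same kernel as $\varphi(f_m)$. Thus $P\otimes_RS$ is an increasing union of submodules with dimension vectors $\rk f_m$.
\end{Proof}

\section{Semilocal rings: The general case}\label{general}

We first reduce the computation of $V^*(R)$ to a question about finite matrices.

\begin{Def} A \emph{system of intervals} is a submonoid $\Gamma$ of $\Z^k\times\Z^k$ such that
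\begin{itemize}
\item[(I1)] $(\n,\n)$ and $(-\n,-\n)$ belong to $\Gamma$;
\item[(I2)] $\alpha\le\beta$ for all $(\alpha,\beta)\in\Gamma$;
\item[(I3)] if $(\alpha,\beta)\in\Gamma$, $\alpha'\le\alpha$ and $\beta\le\beta'$, then $(\alpha',\beta')\in\Gamma$.
\end{itemize}
Its \emph{dual} is the system of intervals $\Gamma^*=\{(-\beta,-\alpha)\mid(\alpha,\beta)\in\Gamma\}$. We let $M(\Gamma)$ be the set of $x\in(\No^*)^k$ with the following property: for every $\alpha\in\No^k$ with $\alpha\le x$ there is $\beta\in\No^k$ with $\beta\le x$ and $(\alpha,\beta)\in\Gamma$.
\end{Def}

\begin{Def} For a semilocal ring $R$ over $S$, let $\Gamma(R)$ be the set of $(\alpha,\beta)\in\Z^k\times\Z^k$ for which there are $l\in\Z$ and matrices $a,c$ over $R$ with
\begin{equation}\label{witness}
ca=0,\qquad \alpha+l\n\le\rk a,\qquad \nul c\le\beta+l\n.
\end{equation}
\end{Def}

Block diagonal sums show that $\Gamma(R)$ is a monoid, and $ca=0$ implies $\rk a\le\nul c$. So $\Gamma(R)$ is a system of intervals.

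\begin{Lemma}\label{ba} Let $\alpha,\beta\in\No^k$. Then $(\alpha,\beta)\in\Gamma(R)$ if and only if there are matrices $a,b$ over $R$ with $ba=a$, $\alpha\le\rk a$ and $\rk b\le\beta$.
\end{Lemma}

\begin{Proof} If $ba=a$, then $(1-b)a=0$ and $\nul(1-b)\le\rk b$. This proves one implication.

Conversely, assume (\ref{witness}), with $a\colon R^p\to R^N$. We first reduce to $l=0$. If $l<0$, add to $a$ an identity block and to $c$ a zero block, both of size $-l$. If $l>0$, then $\rk a\ge l\n$, so there is $s\colon R^l\to R^p$ with $\varphi(as)$ injective. Then $as$ is a split monomorphism, and its cokernel $F$ is free by Theorem~\ref{prihoda}. As $cas=0$, the maps $a$ and $c$ induce maps $a'\colon R^p\to F$ and $c'$ defined on $F$ with $c'a'=0$, $\rk a'=\rk a-l\n$ and $\nul c'=\nul c-l\n$.

Now let $l=0$. Choose a matrix $r$ such that $1-\varphi(rc)$ is a projection onto $\ker\varphi(c)$, and put $b=1-rc$. Then $ba=a$ and $\rk b=\nul c\le\beta$.
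\end{Proof}

\begin{Prop}\label{compute} Let $R$ be a semilocal ring over $S$. Then
\[\dim_\varphi V^*(R_R)=M(\Gamma(R))\qquad\mbox{and}\qquad\dim_\varphi V^*({}_RR)=M(\Gamma(R)^*).\]
\end{Prop}

\begin{Proof} Let $P=ER^{(\omega)}$ with $E$ a column finite idempotent matrix, and let $x=\dim_\varphi P$. Let $E_m$ be obtained from $E$ by replacing all but the first $m$ columns by zero. It has finitely many nonzero entries, and $\rk E_m$ increases to $x$. Given a finite $\alpha\le x$, choose $m$ with $\alpha\le\rk E_m$. For large $m'$ we have $E_{m'}E_m=EE_m=E_m$, so $(\alpha,\rk E_{m'})\in\Gamma(R)$ by Lemma~\ref{ba}. Hence $x\in M(\Gamma(R))$.

Conversely, let $x\in M(\Gamma(R))$. Using (I3), choose inductively an increasing sequence $\alpha_m\in\No^k$ with supremum $x$ such that $(\alpha_m,\alpha_{m+1})\in\Gamma(R)$. Lemma~\ref{ba} gives maps $a_m\colon G_m\to F_m$ and $b_m\colon F_m\to F_m$ of finitely generated free modules with $b_ma_m=a_m$ and
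\[\alpha_m\le\rk a_m\le\rk b_m\le\alpha_{m+1}.\]
Since $\rk b_m\le\rk a_{m+1}$, there are $s_m\colon F_m\to G_{m+1}$ and $r_m\colon F_{m+1}\to F_m$ with $\varphi(r_ma_{m+1}s_m)=\varphi(b_m)$. So $u_m=1-b_m+r_ma_{m+1}s_m$ is invertible, and $u_ma_m=r_ma_{m+1}s_ma_m$. Put $f_m=s_ma_m$ and $h_m=u_m^{-1}r_ma_{m+1}$. Then $a_m=h_mf_m$. Therefore $\rk f_m=\rk a_m$ and
\[f_m=s_mu_m^{-1}r_ma_{m+1}f_m=(s_mu_m^{-1}r_mh_{m+1})f_{m+1}f_m.\]
By Lemma~\ref{limit}, $x\in\dim_\varphi V^*(R_R)$.

Finally, if $a$ has $N$ rows and $ca=0$, then the transposes satisfy $a^tc^t=0$ over $R^{\rm op}$, with $\rk c^t=N\n-\nul c$ and $\nul a^t=N\n-\rk a$. Hence $\Gamma(R^{\rm op})=\Gamma(R)^*$, and the second formula follows from the first.
\end{Proof}

\begin{Def} Let $M$ be a submonoid of $(\No^*)^k$ containing $\n$. We call $M$ \emph{closed} if it contains the supremum of every increasing sequence in $M$. We call it \emph{$\n$-full} if $x\in(\No^*)^k$ and $x+\n\in M$ imply $x\in M$.
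\end{Def}

From now on $K$ denotes a commutative principal ideal domain. The cases to keep in mind are a field and $K=\Z$; the latter puts no restriction on $S$ in the following statements.

\begin{Th}\label{main} For a submonoid $M$ of $(\No^*)^k$ containing $\n\in\N^k$, the following are equivalent.
\begin{itemize}
\item[(1)] $M$ is closed and $\n$-full.
\item[(2)] For every $K$ and every semisimple $K$-algebra $S$ of type $\n$, there are a $K$-algebra $R$ and a surjective $K$-algebra homomorphism $\varphi\colon R\to S$ with kernel $J(R)$ such that $\dim_\varphi V^*(R_R)=M$.
\item[(3)] $M=\dim_\varphi V^*(R_R)$ for some semilocal ring $R$ over some semisimple ring of type $\n$.
\end{itemize}
\end{Th}

We say that a pair $(M,M')$ is \emph{realizable} if $M=\dim_\varphi V^*(R_R)$ and $M'=\dim_\varphi V^*({}_RR)$ for some semilocal ring $R$ over a semisimple ring of type $\n$.

\begin{Th}\label{twosided} Let $M$ and $M'$ be submonoids of $(\No^*)^k$ containing $\n$.
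\begin{itemize}
\item[(i)] $(M,M')$ is realizable if and only if $M=M(\Gamma)$ and $M'=M(\Gamma^*)$ for some system of intervals $\Gamma$. In this case $K$ and $S$ can be prescribed as in Theorem~\ref{main}(2).
\item[(ii)] If $M$ and $M'$ are finitely generated, then $(M,M')$ is realizable if and only if both monoids are closed and, for all $x\in M$ and $y\in M'$,
\begin{equation}\label{rule}
y\le x\ \Rightarrow\ x-y\in M,\qquad\qquad x\le y\ \Rightarrow\ y-x\in M'.
\end{equation}
\end{itemize}
\end{Th}

\section{Categories of fractions}\label{fractions}

In this section we construct semilocal rings together with an upper bound for $\Gamma(R)$.

\begin{Not}\label{setting}{\rm Let $S$ be a semisimple $K$-algebra of type $\n$, and let $\Ac$ be an essentially small $K$-linear abelian category. Let $\Pc$ be a class of projective objects, closed under finite direct sums, such that every object is a quotient of one in $\Pc$. Let $T$ be a right exact $K$-linear functor from $\Ac$ to finitely generated right $S$-modules such that $\dim TP\in\No\n$ for all $P\in\Pc$. Fix $P_o\in\Pc$ with $TP_o=S$.

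Let $\Sigma$ be the class of maps $\sigma\colon P\to Q$ with $P,Q\in\Pc$ and $T\sigma$ bijective. For such a $\sigma$ and an object $X$ we consider two kinds of \emph{moves} $X\to X'$.
\begin{itemize}
\item[(A)] Given $x\colon P\to X$, let $X'$ be the cokernel of $\iota=\binom{x}{-\sigma}\colon P\to X\oplus Q$. Thus $X\to X'$ is the pushout of $\sigma$ along $x$.
\item[(B)] Given $z\colon Q\to X$ with $z\sigma=0$, let $X'=\coker z$.
\end{itemize}
Let $\Wc$ be the class of finite composites of moves and isomorphisms.}
\end{Not}

\begin{Lemma}\label{ore}
\begin{itemize}
\item[(i)] $\Sigma\subseteq\Wc$, and $Tw$ is bijective for all $w\in\Wc$.
\item[(ii)] Pushouts of maps in $\Wc$ lie in $\Wc$. In particular, $w\oplus1_F\in\Wc$ for $w\in\Wc$ and any object $F$.
\item[(iii)] If $fw=0$ with $w\in\Wc$, then $w'f=0$ for some $w'\in\Wc$.
\end{itemize}
\end{Lemma}

\begin{Proof} (i) Taking $x=1_P$ in (A) gives $\sigma$. The functor $T$ preserves pushouts and cokernels, and $Tz=0$ in (B).

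(ii) The pushout along $g$ of the move given by $x$ or $z$ is the move given by $gx$ or $gz$.

(iii) By induction we may assume that $w\colon X\to X'$ is a move. In case (B) it is an epimorphism, so $f=0$. In case (A), let $q\colon Q\to X'$ be the canonical map. Then $fq\sigma=fwx=0$, so $z=fq$ defines a move $w'$ of type (B). We have $w'fq=0$ and $w'fw=0$, hence $w'f=0$.
\end{Proof}

The lemma says that $\Wc$ admits a calculus of left fractions. By \cite[Chapter~I, \S\S2--3]{GZ}, the category $\Ac[\Wc^{-1}]$ is additive, and so is the canonical functor $\Ac\to\Ac[\Wc^{-1}]$. Every morphism of $\Ac[\Wc^{-1}]$ has the form $w^{-1}f$ with $w\in\Wc$ and $f$ in $\Ac$, and $f$ becomes zero if and only if $w'f=0$ for some $w'\in\Wc$. The action of $K$ and the functor $T$ extend to $\Ac[\Wc^{-1}]$. We obtain a homomorphism of $K$-algebras
\begin{equation}\label{ring}
\varphi\colon R=\mathrm{End}_{\Ac[\Wc^{-1}]}(P_o)\longrightarrow\mathrm{End}_S(S_S)=S,\qquad \varphi(r)=Tr.
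\end{equation}

Call an object $X$ \emph{reachable} if it is the target of a map in $\Wc$ whose source lies in $\Pc$. The next two lemmas are proved by induction on the number of moves. In both proofs, for a move $X\to X'$ and $F\in\Pc$, we denote by $\pi$ the canonical epimorphism
\[X\oplus Q\oplus F\to X'\oplus F\ \mbox{ in case (A)},\qquad X\oplus F\to X'\oplus F\ \mbox{ in case (B)},\]
and we regard $\iota$, respectively $z$, as a map into the source of $\pi$, with image $\ker\pi$. In case (A) the map $T\iota$ is injective, because $T\sigma$ is, and its cokernel is $T\pi$. In case (B) the map $T\pi$ is bijective.

The first lemma is a form of Cramer's rule.

\begin{Lemma}\label{cramer} Let $X$ be reachable and let $G,F\in\Pc$. If $f\colon G\to X\oplus F$ is such that $Tf$ is bijective, then $f\in\Wc$.
\end{Lemma}

\begin{Proof} For $X\in\Pc$ we have $f\in\Sigma$. Assume the statement for $X$ and all $G,F$. Let $X\to X'$ be a move and let $f\colon G\to X'\oplus F$ have $Tf$ bijective. Write $f=\pi f_0$.

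In case (A), $T$ sends $(f_0,\iota)\colon G\oplus P\to X\oplus Q\oplus F$ to a bijection, so $(f_0,\iota)\in\Wc$. Its pushout along the projection $G\oplus P\to G$ is $f$, so $f\in\Wc$. In case (B), $Tf_0$ is bijective, so $f_0\in\Wc$; also $\pi\in\Wc$, and hence $f\in\Wc$.
\end{Proof}

Let $\Gamma$ be a system of intervals. A morphism $\gamma\colon Y\to X$ in $\Ac$ is \emph{$\Gamma$-bounded} if
\[(-\dim TY,\,-\rk T\gamma)\in\Gamma.\]

\begin{Lemma}\label{survive} Assume that all morphisms with target in $\Pc$ are $\Gamma$-bounded. If $X$ is reachable and $F\in\Pc$, then all morphisms with target $X\oplus F$ are $\Gamma$-bounded.
\end{Lemma}

\begin{Proof} Assume the conclusion for $X$ and all $F$. Let $X\to X'$ be a move and let $\gamma\colon Y\to X'\oplus F$. Write $Y=\coker(d\colon G_1\to G_0)$ with $G_0,G_1\in\Pc$, and lift the composite $G_0\to Y\to X'\oplus F$ along $\pi$ to a map $\gamma_0$. Then $\pi\gamma_0d=0$.

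In case (A), $\gamma_0d=\iota r$ for some $r\colon G_1\to P$. Put
\[Y'=\coker\left(\binom{d}{-r}\colon G_1\to G_0\oplus P\right).\]
The map $(\gamma_0,\iota)$ induces $\gamma'\colon Y'\to X\oplus Q\oplus F$, which is $\Gamma$-bounded by assumption. The exact sequence $P\to Y'\to Y\to0$ gives $\dim TY'\le\dim TY+\dim TP$. The image of $T\gamma'$ contains the image of the injection $T\iota$, and the quotient is the image of $T\gamma$. So $\rk T\gamma'=\rk T\gamma+\dim TP$. Since $\dim TP\in\No\n$, conditions (I1) and (I3) show that $\gamma$ is $\Gamma$-bounded.

In case (B), $\gamma_0d=zr$ for some $r\colon G_1\to Q$. Put
\[Y'=\coker\left(\begin{pmatrix}d&0\\-r&\sigma\end{pmatrix}\colon G_1\oplus P\to G_0\oplus Q\right).\]
Since $z\sigma=0$, the map $(\gamma_0,z)$ induces $\gamma'\colon Y'\to X\oplus F$, which is $\Gamma$-bounded. As $T\sigma$ is onto, $TY'\cong TY$. As $Tz=0$ and $T\pi$ is bijective, $\rk T\gamma'=\rk T\gamma$. So $\gamma$ is $\Gamma$-bounded.
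\end{Proof}

\begin{Prop}\label{upper} Assume that the homomorphism $\varphi$ in (\ref{ring}) is onto. Then $\ker\varphi=J(R)$. If all morphisms with target in $\Pc$ are $\Gamma$-bounded, then $\Gamma(R)\subseteq\Gamma$.
\end{Prop}

\begin{Proof} Let $r=w^{-1}f\in R$, with $f,w\colon P_o\to X$ and $w\in\Wc$. If $\varphi(r)$ is a unit, then $Tf$ is bijective. So $f\in\Wc$ by Lemma~\ref{cramer}, and $r$ is a unit. Hence $\ker\varphi\subseteq J(R)$. Equality holds because $\varphi$ is onto and $J(S)=0$.

Let $a,c$ be matrices over $R$ with $ca=0$, viewed as morphisms $a\colon P_o^p\to P_o^N$ and $c\colon P_o^N\to P_o^q$ in $\Ac[\Wc^{-1}]$. Write $a=w^{-1}a_0$ with $w\colon P_o^N\to X_1$ in $\Wc$. Next write $cw^{-1}=w_1^{-1}c_0$, where $c_0\colon X_1\to X_2$ and $w_1\colon P_o^q\to X_2$ is in $\Wc$. Then $c_0a_0$ vanishes in $\Ac[\Wc^{-1}]$. After composing $c_0$ and $w_1$ with a further map in $\Wc$, we may assume that $c_0a_0=0$ in $\Ac$. So $c_0$ induces $\gamma\colon Y=\coker a_0\to X_2$, and
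\[\dim TY=N\n-\rk a,\qquad\rk T\gamma=\rk c=N\n-\nul c.\]
Since $X_2$ is reachable, $\gamma$ is $\Gamma$-bounded by Lemma~\ref{survive}. By (I1), $(\rk a,\nul c)\in\Gamma$. Now (I1) and (I3) give $\Gamma(R)\subseteq\Gamma$.
\end{Proof}

\section{Semilocal rings with prescribed $\Gamma(R)$}\label{construction}

Fix a semisimple $K$-algebra $S$ of type $\n$ and a system of intervals $\Gamma$. We now choose the data of Notation~\ref{setting}.

Let $\Omega$ be the set of all pairs $j=(A_j,C_j)$ of square matrices over $S$, of a common size $N_j\ge1$, such that $C_jA_j=0$ and $(\rk A_j,\nul C_j)\in\Gamma$. Put
\[p_j=N_j\n-\rk A_j,\qquad q_j=\rk C_j=N_j\n-\nul C_j.\]
Then $p_j\ge0$ and $(-p_j,-q_j)\in\Gamma$.

Consider the quiver with a vertex $o$ and, for each $j\in\Omega$, two vertices $u_j,v_j$ and arrows
\[a_{ji},\,y_{ji}\colon o\to u_j,\qquad y'_{ji}\colon o\to v_j\qquad(1\le i\le N_j),\qquad c_j\colon u_j\to v_j.\]
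Let $\Lambda$ be its path algebra over $K$ modulo the relations $c_ja_{ji}=0$. Paths are composed from right to left, and $e_t$ is the idempotent at a vertex $t$. Let $\Ac$ be the category of right $\Lambda$-modules $V=\bigoplus_tVe_t$ that are finitely generated over $K$. The projective modules $P_t=e_t\Lambda$ have the finite $K$-bases
\begin{equation}\label{bases}
P_o\colon\ e_o;\qquad P_{u_j}\colon\ e_{u_j},\,a_{ji},\,y_{ji};\qquad P_{v_j}\colon\ e_{v_j},\,c_j,\,c_jy_{ji},\,y'_{ji}.
\end{equation}
Let $\Pc$ consist of their finite direct sums.

Define a $\Lambda$-$S$-bimodule $B=\bigoplus_te_tB$ by $e_oB=S$ and $e_{u_j}B=e_{v_j}B=S^{N_j}$. The arrows $y_{ji}$ and $y'_{ji}$ act as the $i$-th coordinate inclusion, $a_{ji}$ acts as the $i$-th column of $A_j$, and $c_j$ acts as $C_j$. The relations are respected since $C_jA_j=0$. With $T=-\otimes_\Lambda B$ we have $TP_t=e_tB$, so we are in the situation of Notation~\ref{setting}.

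For $V\in\Ac$ and $j\in\Omega$ consider the complex of $K$-modules
\begin{equation}\label{complex}
0\longrightarrow Ve_{v_j}\stackrel{c_j}{\longrightarrow}Ve_{u_j}\stackrel{(a_{ji})_i}{\longrightarrow}(Ve_o)^{N_j}\longrightarrow0.
\end{equation}
Let $\kappa_j(V)$ and $h_j(V)$ be the ranks over $K$ of its homology at $Ve_{v_j}$ and at $Ve_{u_j}$, respectively. They vanish for almost all $j$. Put
\[\chi(V)=\rank_KVe_o-\sum_jN_j\rank_KVe_{u_j}.\]
This function is additive on short exact sequences. From (\ref{bases}) we read off that
\begin{equation}\label{projective}
\kappa_j(X)=h_j(X)=0\quad\mbox{and}\quad\dim TX=\chi(X)\n\qquad\mbox{for }X\in\Pc.
\end{equation}

\begin{Lemma}\label{estimate} If $V\in\Ac$ is torsion-free over $K$, then
\[\dim TV\ge\chi(V)\n+\sum_j\big(h_j(V)p_j-\kappa_j(V)q_j\big).\]
\end{Lemma}

\begin{Proof} Each $Ve_t$ is free over $K$. Put $d_j=\rank_KVe_{u_j}$ and $d'_j=\rank_KVe_{v_j}$. The module $TV$ is the quotient of $U=\bigoplus_tVe_t\otimes_Ke_tB$ by the relations $\xi\lambda\otimes b-\xi\otimes\lambda b$, where $\lambda\colon s\to t$ is an arrow, $\xi\in Ve_t$ and $b\in e_sB$. We have
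\[\dim U=(\rank_KVe_o)\n+\sum_j(d_j+d'_j)N_j\n.\]
For fixed $j$, the relations given by the arrows $y_{ji}$ and $y'_{ji}$ span a submodule of dimension at most $(d_j+d'_j)N_j\n$. So it suffices to prove, dropping the index $j$, that the relations given by the arrows $a_i$ and $c$ span a submodule of dimension at most $dN\n-hp+\kappa q$. These relations are spanned by
\[\rho(\mu,b)=\sum_i\mu a_i\otimes b_i-\mu\otimes Ab,\qquad\rho'(\omega,b)=\omega c\otimes b-\omega\otimes Cb,\]
where $b=(b_i)\in S^N$, and $\mu$ and $\omega$ run through bases of $Ve_u$ and $Ve_v$.

The kernel $L$ of $Ve_u\to(Ve_o)^N$ is a direct summand of $Ve_u$ containing $Ve_vc$. By the Smith normal form, there are bases $\omega_1,\dots,\omega_{r+\kappa}$ of $Ve_v$ and $\mu_1,\dots,\mu_{r+h}$ of $L$ such that $\omega_mc=\delta_m\mu_m$ with $0\ne\delta_m\in K$ for $m\le r$, and $\omega_mc=0$ for $m>r$. Extend the second basis to a basis $\mu_1,\dots,\mu_d$ of $Ve_u$.

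For $m\le r$ we treat $\omega_m$ and $\mu_m$ together. We have
\[\rho'(\omega_m,b)+\rho(\mu_m,b')=\mu_m\otimes(\delta_mb-Ab')-\omega_m\otimes Cb.\]
So their contribution is bounded by the rank of the matrix $\left(\begin{smallmatrix}\delta_m&-A\\C&0\end{smallmatrix}\right)$ over $S$. This rank is at most $N\n$. Indeed, in each simple factor of $S$ the central element $\delta_m$ is either a unit or zero. If it is a unit, the second block row is $C\delta_m^{-1}$ times the first. If it is zero, the rank in that factor is the sum of the ranks of $A$ and $C$, and we use $CA=0$.

Each $\omega_m$ with $m>r$ contributes at most $\rk C=q$. Each $\mu_m$ with $r<m\le r+h$ contributes at most $\rk A=N\n-p$. Each remaining $\mu_m$ contributes at most $N\n$. The total is at most
\[rN\n+\kappa q+h(N\n-p)+(d-r-h)N\n=dN\n-hp+\kappa q,\]
as required.
\end{Proof}

\begin{Prop}\label{bounded} Every morphism $\gamma\colon Y\to X$ in $\Ac$ with $X\in\Pc$ is $\Gamma$-bounded.
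\end{Prop}

\begin{Proof} Let $Z=\gamma(Y)$, and let $V$ be the quotient of $X/Z$ by its $K$-torsion. The sequence $0\to Z\to X\to V\to0$ becomes exact after tensoring with the field of fractions of $K$. So $\chi(X)=\chi(Z)+\chi(V)$. Moreover, the homology sequence of the complexes (\ref{complex}), together with (\ref{projective}), gives $\kappa_j(Z)=0$ and $\kappa_j(V)=h_j(Z)$. Write $m_j=h_j(Z)$. Applying Lemma~\ref{estimate} to $Z$ and to $V$, and using that $T$ is right exact and $p_j\ge0$, we get
\begin{align*}
\dim TY&\ge\dim TZ\ge\chi(Z)\n+\sum_jm_jp_j,\\
\rk T\gamma&=\dim TX-\dim T(X/Z)\le\chi(X)\n-\dim TV\le\chi(Z)\n+\sum_jm_jq_j.
\end{align*}
Since $-\chi(Z)(\n,\n)+\sum_jm_j(-p_j,-q_j)\in\Gamma$, the claim follows from (I3).
\end{Proof}

\begin{Th}\label{realization} Let $S$ be a semisimple $K$-algebra of type $\n$, and let $\Gamma$ be a system of intervals. There are a $K$-algebra $R$ and a surjective $K$-algebra homomorphism $\varphi\colon R\to S$ with kernel $J(R)$ such that $\Gamma(R)=\Gamma$.
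\end{Th}

\begin{Proof} Define $\varphi\colon R\to S$ by (\ref{ring}). Left multiplication by the arrows gives maps
\[a_j,\,y_j\colon P_o^{N_j}\to P_{u_j},\qquad y'_j\colon P_o^{N_j}\to P_{v_j},\qquad c_j\colon P_{u_j}\to P_{v_j},\]
with $c_ja_j=0$. Since $Ty_j$ and $Ty'_j$ are the identity of $S^{N_j}$, the maps $y_j$ and $y'_j$ belong to $\Sigma$. Hence
\[\hat a_j=y_j^{-1}a_j\qquad\mbox{and}\qquad\hat c_j=(y'_j)^{-1}c_jy_j\]
are matrices over $R$. They satisfy $\hat c_j\hat a_j=0$, $\varphi(\hat a_j)=A_j$ and $\varphi(\hat c_j)=C_j$.

For every $s\in S$ the pair of $1\times1$ matrices $(0,s)$ lies in $\Omega$, by (I3). So $\varphi$ is onto. Propositions~\ref{upper} and~\ref{bounded} now give $\ker\varphi=J(R)$ and $\Gamma(R)\subseteq\Gamma$.

Conversely, let $(\alpha,\beta)\in\Gamma$. By (I1) we may assume that $\alpha\ge0$. Choose $N\ge1$ with $\beta\le N\n$, and submodules $U_1\subseteq U_2\subseteq S^N$ with dimension vectors $\alpha$ and $\beta$. Let $A$ be a projection with image $U_1$, and let $C$ be a projection with kernel $U_2$. Then $j=(A,C)\in\Omega$, and the matrices $\hat a_j,\hat c_j$ show that $(\alpha,\beta)\in\Gamma(R)$.
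\end{Proof}

\section{Systems of intervals}\label{systems}

It remains to understand the sets $M(\Gamma)$. By Theorem~\ref{realization} and Proposition~\ref{compute}, they are submonoids of $(\No^*)^k$ containing $\n$.

\begin{Lemma}\label{necessary} Let $\Gamma$ be a system of intervals. Then $M(\Gamma)$ is closed. If $x\in M(\Gamma)$, $y\in M(\Gamma^*)$ and $y\le x$, then $x-y\in M(\Gamma)$. In particular, $M(\Gamma)$ is $\n$-full.
\end{Lemma}

\begin{Proof} A finite vector below the supremum of an increasing sequence lies below one of its terms. Hence $M(\Gamma)$ is closed.

Let $\alpha\in\No^k$ with $\alpha\le x-y$. There is a finite $y'\le y$ with $(y[0],y')\in\Gamma^*$, that is, $(-y',-y[0])\in\Gamma$. Since $\alpha+y'\le x$, there is a finite $\beta\le x$ with $(\alpha+y',\beta)\in\Gamma$. Adding, we obtain $(\alpha,\beta-y[0])\in\Gamma$, and $\beta-y[0]\le x-y$. So $x-y\in M(\Gamma)$. For the last claim take $y=\n$.
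\end{Proof}

In the other direction we need one general construction.

\begin{Not}\label{generated}{\rm Let $M$ and $M'$ be $\n$-full submonoids of $(\No^*)^k$, generated as monoids by $\Xc\cup\{\n\}$ and $\Yc\cup\{\n\}$, respectively. Let $b$ be a function from the disjoint union of $\Xc$ and $\Yc$ to $\No$. Let $\Gamma_b$ be the smallest system of intervals containing the pairs
\[\big(z[t],z[t+1]\big)\quad(z\in\Xc,\ t\ge b(z)),\qquad\big(-y[t+1],-y[t]\big)\quad(y\in\Yc,\ t\ge b(y)).\]
Its elements are obtained by applying (I3) to sums of these pairs and of $\pm(\n,\n)$. Exchanging the roles of $(M,\Xc)$ and $(M',\Yc)$ replaces $\Gamma_b$ by $\Gamma_b^*$.

Let $x\in(\No^*)^k$, $I=\infsupp x$ and $t\in\N$. A \emph{$t$-approximation of $x$} consists of $z\in M$ and $y_1,\dots,y_m\in\Yc$, where $m\ge0$, all with infinite support contained in $I$, such that the vector
\[z-\sum_{j=1}^my_j[b(y_j)]\]
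agrees with $x$ outside $I$ and has all its coordinates in $I$ at least $t$.}
\end{Not}

\begin{Lemma}\label{approx} We have $M\subseteq M(\Gamma_b)$. Every $x\in M(\Gamma_b)$ has a $t$-approximation for every $t\in\N$.
\end{Lemma}

\begin{Proof} The pairs $(z[t],z[t+1])$ show that $\Xc\subseteq M(\Gamma_b)$. Hence $M\subseteq M(\Gamma_b)$.

Let $x\in M(\Gamma_b)$ and $I=\infsupp x$. There is a finite $\beta\le x$ with $(x[t],\beta)\in\Gamma_b$. So there are $l\in\Z$, $z_i\in\Xc$, $y_j\in\Yc$ and integers $s_i$ and $t_j\ge b(y_j)$ such that
\[(\alpha',\beta')=l(\n,\n)+\sum_i\big(z_i[s_i],z_i[s_i+1]\big)+\sum_j\big(-y_j[t_j+1],-y_j[t_j]\big)\]
satisfies $x[t]\le\alpha'\le\beta'\le\beta\le x$. Outside $I$ we have $\alpha'=\beta'=x$. Therefore all $z_i$ and $y_j$ have infinite support contained in $I$. Put $z=l\n+\sum_iz_i$. Then $z-\sum_jy_j[b(y_j)]\ge\alpha'$, with equality outside $I$. In particular $z\ge0$, so $z\in M$ because $M$ is $\n$-full.
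\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{main}] Clearly (2) implies (3). By Proposition~\ref{compute} and Lemma~\ref{necessary}, (3) implies (1).

Assume (1). Apply Notation~\ref{generated} with $\Xc=M$, $M'=\No\n$, $\Yc=\emptyset$ and any $b$. By Lemma~\ref{approx}, $M\subseteq M(\Gamma_b)$. Conversely, for $x\in M(\Gamma_b)$ the lemma gives elements $z^{(t)}\in M$ which agree with $x$ at its finite coordinates and are at least $t$ at the other coordinates. Some subsequence is increasing with supremum $x$, so $x\in M$. Thus $M=M(\Gamma_b)$. Now (2) follows from Theorem~\ref{realization} and Proposition~\ref{compute}.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{twosided}] Part (i) follows from Theorem~\ref{realization} and Proposition~\ref{compute}. The conditions in (ii) are necessary by Lemma~\ref{necessary}.

Assume that they hold. Since $\n\in M\cap M'$, both monoids are $\n$-full by (\ref{rule}). Let $\Xc$ and $\Yc$ be finite generating sets of $M$ and $M'$. Write $|x|$ for the sum of the finite coordinates of $x$, and let $E$ be the maximum of $|x|$ on $\Xc\cup\Yc$. Let $b$ be the constant function $E^2$. By symmetry and Lemma~\ref{approx}, it is enough to prove that $M(\Gamma_b)\subseteq M$.

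Let $x\in M(\Gamma_b)$, $I=\infsupp x$ and $t>E|x|$. Among the $t$-approximations $z,y_1,\dots,y_m$ of $x$, choose one with $L=\infsupp z$ maximal and, subject to this, with $m$ minimal. If $\infsupp y_j\subseteq L$ for some $j$, then $y_j\le z$, and by (\ref{rule}) we could replace $z$ by $z-y_j\in M$ and omit $y_j$. So every $y_j$ has an infinite coordinate in $I\setminus L$. If $L=I$, it follows that $m=0$ and $x=z\in M$. Suppose that $L\ne I$. Then
\begin{equation}\label{lowerbound}
\sum_{i\in I\setminus L}z_i\ge t+mE^2.
\end{equation}

Write $z$ as a sum of elements of $\Xc$; they are all finite outside $L$. Let $z'$ be a summand with a nonzero coordinate in $I\setminus L$. If $z'$ vanished outside $I$, we could replace $z$ by $\sup_s(z+sz')\in M$, contradicting the maximality of $L$. So $z'$ has a nonzero coordinate outside $I$. The number of such summands is therefore at most $\sum_{i\notin I}z_i\le|x|+mE$. Each of them contributes at most $E$ to the left side of (\ref{lowerbound}). Hence $t+mE^2\le E|x|+mE^2$, contrary to the choice of $t$.
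\end{Proof}

\section{Some consequences and examples}\label{final}

In all the statements of this section, the semisimple quotient can be any semisimple ring of the given type. We begin with the projective modules that are finitely generated modulo the radical. Their classes form the monoid denoted by $W(R)$ in \cite{HP1,HP2}, so that $\dim_\varphi W(R)=\No^k\cap\dim_\varphi V^*(R_R)$.

\begin{Cor}\label{finitepart} The monoids $\dim_\varphi W(R)$, for $R$ semilocal over a semisimple ring of type $\n$, are exactly the monoids $H\cap\No^k$, where $H$ is a submonoid of $\Z^k$ containing $\n$ and $-\n$.
\end{Cor}

\begin{Proof} Given $R$, take $H=\dim_\varphi W(R)+\Z\n$ and use $\n$-fullness. Given $H$, the union of $H\cap\No^k$ with the set of all vectors having an infinite coordinate is a closed $\n$-full monoid, so Theorem~\ref{main} applies.
\end{Proof}

For $\n=(1,1,1)$ and any $E\subseteq\N$, let $H$ be generated by $\pm\n$ and the vectors $(m,1,0)$ with $m\in E$. Then $(m,1,0)\in H$ only for $m\in E$. So continuum many different submonoids of $(\No^*)^3$ come from semilocal rings. The next example answers the question on finite generation in \cite[\S1]{HP2}.

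\begin{Ex}\label{notfg} There is a semilocal ring $R$, with $R/J(R)$ a product of three fields, which has an indecomposable projective right module with dimension vector $(m,1,0)$ for every $m\in\No^*$. In particular, neither $V^*(R_R)$ nor $W(R)$ is finitely generated.
\end{Ex}

\begin{Proof} Let $\n=(1,1,1)$. The monoid
\[M=\No\n\cup\{x\in(\No^*)^3\mid x_2\ge x_3+1\}\]
is closed and $\n$-full. If $(m,1,0)$ is a sum of two elements of $M$, one of them has $x_2=x_3=0$, and so it is zero. Apply Theorem~\ref{main}.
\end{Proof}

In this example $(\infty,1,0)\in M$ but $(\infty,0,0)\notin M$. So the infinite part of a projective module need not be the dimension vector of a projective module, in contrast with the noetherian case \cite{HP1}.

The case of a product of two division rings was singled out as an open test case in the last section of \cite{HP1}. We can now list all the possibilities.

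\begin{Cor} Let $\n=(1,1)$. The monoids $\dim_\varphi V^*(R_R)$ are exactly the sets
\[\{(x,y)\in\No^2\mid x-y\in H\}\cup\{(\infty,\infty)\}\cup U,\]
where $H$ is a submonoid of $\Z$ and $U$ is the union of none, one or both of the sets $\{\infty\}\times\No$ and $\No\times\{\infty\}$. The first set must be included if $H$ has a positive element, and the second if $H$ has a negative element.
\end{Cor}

\begin{Proof} In an $\n$-full monoid, membership of a finite vector $(x,y)$ depends only on $x-y$, and each of the two displayed sets is either contained in the monoid or disjoint from it. The remaining requirements say exactly that the monoid is closed.
\end{Proof}

Taking $H=\{0,2,3,4,\dots\}$, we get a ring with projective modules of dimension vectors $(2,0)$ and $(3,0)$, but none of dimension vector $(1,0)$. This cannot happen for the monoids of \cite{HP2}: if $2x$ and $3x$ are finite solutions of a homogeneous system of inequalities and congruences, so is $x$.

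Herbera and P\v r\'\i hoda \cite{HP1,HP2} found semilocal rings over which all projective left modules are free but some projective right modules are not. We determine everything that can happen on the right.

\begin{Cor} Let $M\subseteq(\No^*)^k$ be closed and $\n$-full. There is a semilocal ring $R$ with $\dim_\varphi V^*(R_R)=M$ and all projective left $R$-modules free if and only if $M\cap\No^k=\No\n$.
\end{Cor}

\begin{Proof} Suppose that $R$ exists, and let $x\in M\cap\No^k$. For large $l$, Lemma~\ref{necessary} shows that $l\n-x$ is the dimension vector of a projective left module. Hence $x\in\No\n$.

Conversely, assume that $M\cap\No^k=\No\n$. Take $\Gamma_b$ as in the proof of Theorem~\ref{main}, with $b(z)=k\,|z|\max_in_i$, where $|z|$ is the sum of the finite coordinates of $z$. Then $M(\Gamma_b)=M$. By Theorem~\ref{realization}, Proposition~\ref{compute}, Theorem~\ref{prihoda} and Kaplansky's theorem, it suffices to show that every $x\in M(\Gamma_b^*)$ is a finite multiple of $\n$ or equals $(\infty,\dots,\infty)$.

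Let $I=\infsupp x$. By Lemma~\ref{approx} applied to $\Gamma_b^*$, for each $t$ there is a vector $\xi=l\n-\sum_jz_j[b(z_j)]$, with $z_j\in M$ and $\infsupp z_j\subseteq I$, which agrees with $x$ outside $I$ and is at least $t$ on $I$. If $I=\emptyset$, then all $z_j$ lie in $\No\n$, and so does $x$. Suppose that $I\ne\emptyset$ and that there is an index $h\notin I$. Consider the linear form
\[\lambda(\xi)=\sum_{i\in I}\left(\frac{\xi_i}{n_i}-\frac{\xi_h}{n_h}\right).\]
It vanishes at $\n$, hence at the finite $z_j$. By the choice of $b$, it is nonnegative at $z_j[b(z_j)]$ for the other $z_j$. Thus $\lambda(\xi)\le0$, which is impossible for large $t$.
\end{Proof}

We finish by showing that finite generation cannot be omitted from Theorem~\ref{twosided}(ii).

\begin{Ex} There are closed monoids $M,M'\subseteq(\No^*)^3$, containing $\n=(1,1,1)$ and satisfying (\ref{rule}), such that $(M,M')$ is not realizable.
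\end{Ex}

\begin{Proof} The set
\[H=\{x\in\Z^3\mid x_1\ge x_2\ge x_3,\ x_1-x_3\le(x_2-x_3)^2\}\]
is a monoid containing $\pm\n$. Let $M$ consist of $H\cap\No^3$ and the vectors $(\infty,\infty,m)$ with $m\in\No^*$. Let $M'$ consist of $(-H)\cap\No^3$ and all vectors with an infinite coordinate. Both are closed monoids; for $M$, note that $x_1$ is bounded on any subset of $H\cap\No^3$ on which $x_2$ is bounded. Condition (\ref{rule}) holds because $H$ is a monoid and subtraction preserves infinite coordinates.

Suppose that $M=M(\Gamma)$ and $M'=M(\Gamma^*)$. Since $(\infty,1,0)\in M'$, there is $b\in\No$ with $\big((-b,-1,0),(0,-1,0)\big)\in\Gamma$. For $m\in\N$ the vector $z=(m^2,m,0)$ lies in $M$, so $(z,z)\in\Gamma$. Adding $m$ times the first pair, we get
\[\big((m^2-mb,0,0),(m^2,0,0)\big)\in\Gamma\qquad\mbox{for all }m\in\N.\]
Hence $(\infty,0,0)\in M(\Gamma)=M$, a contradiction.
\end{Proof}

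\renewcommand{\baselinestretch}{1}
\begin{thebibliography}{99}

\bibitem{AABPV} R.~Antoine, P.~Ara, J.~Bosa, F.~Perera and E.~Vilalta, \emph{The Cuntz semigroup of a ring}, arXiv:2307.07266.

\bibitem{B} G.~M.~Bergman, \emph{Modules over coproducts of rings}, Trans. Amer. Math. Soc. 200 (1974), 1--32.

\bibitem{C} P.~M.~Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{DPP} N.~Dubrovin, P.~P\v r\'\i hoda and G.~Puninski, \emph{Projective modules over the Gerasimov--Sakhaev counterexample}, J. Algebra 319 (2008), 3259--3279.

\bibitem{FH} A.~Facchini and D.~Herbera, \emph{$K_0$ of a semilocal ring}, J. Algebra 225 (2000), 47--69.

\bibitem{GZ} P.~Gabriel and M.~Zisman, \emph{Calculus of Fractions and Homotopy Theory}, Springer, 1967.

\bibitem{GS} V.~N.~Gerasimov and I.~I.~Sakhaev, \emph{A counterexample to two hypotheses on projective and flat modules}, Siberian Math. J. 25 (1984), 855--859.

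\bibitem{HP1} D.~Herbera and P.~P\v r\'\i hoda, \emph{Big projective modules over noetherian semilocal rings}, J. Reine Angew. Math. 648 (2010), 111--148. We refer to the version of March 2009, arXiv:0903.2965.

\bibitem{HP2} D.~Herbera and P.~P\v r\'\i hoda, \emph{Infinitely generated projective modules over pullbacks of rings}, Trans. Amer. Math. Soc. 366 (2014), 1433--1454; arXiv:1105.3627.

\bibitem{HPW} D.~Herbera, P.~P\v r\'\i hoda and R.~Wiegand, \emph{Big pure projective modules over commutative noetherian rings: comparison with the completion}, Forum Math. 37 (2025), 1103--1146; arXiv:2311.05338.

\bibitem{K} I.~Kaplansky, \emph{Projective modules}, Ann. of Math. 68 (1958), 372--377.

\bibitem{P} P.~P\v r\'\i hoda, \emph{Projective modules are determined by their radical factors}, J. Pure Appl. Algebra 210 (2007), 827--835.

\bibitem{S} A.~Schofield, \emph{Severe right Ore sets and universal localisation}, arXiv:0708.0246.

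\bibitem{W} J.~M.~Whitehead, \emph{Projective modules and their trace ideals}, Comm. Algebra 8 (1980), 1873--1901.

\end{thebibliography}
\end{document}
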